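# A short proof of band-edge localization for gapped Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbaroux, Cornean and Zalczer proved spectral and dynamical localization near band edges for random perturbations of gapped first-order elliptic operators, using the bootstrap multiscale analysis. We give a short, self-contained proof under the same hypotheses. It works directly in infinite volume and averages over one coupling constant at a time. It also improves their sub-exponential Hilbert–Schmidt kernel bound to an exponential bound in trace norm.

## 1. The result

### Setting

On $L^2(\mathbb R^d;\mathbb C^n)$, with $d,n\ge1$, consider
$$
H_0=S(-i\sigma\cdot\nabla)S+V_0,\qquad H=H_0+V,\qquad V=\sum_{j\in\mathbb Z^d}\lambda_ju_j,\qquad u_j=u(\cdot-j-\xi_j).
$$
The matrices $\sigma_1,\dots,\sigma_d$ are Hermitian and satisfy $|(\sigma\cdot p)q|\ge c|p||q|$ for some $c>0$ and all $p\in\mathbb R^d$, $q\in\mathbb C^n$. The functions $S\in W^{1,\infty}$ and $V_0\in L^\infty$ are $\mathbb Z^d$-periodic and Hermitian-matrix-valued, and $S$ is uniformly positive definite. The matrix function $u\ge0$ is bounded, measurable and supported in $[-2,2]^d$. Both operators are self-adjoint on $\mathcal D=W^{1,2}$.

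The assumptions are those of [BCZ].

**(A1)** The bounded interval $(B_-,B_+)$ does not meet $\operatorname{spec}H_0$.

**(A2)** The $\lambda_j$ are i.i.d. with a bounded density whose support is $[-m,M]$, where $m,M\ge0$. For some $\beta>0$ and all small $\varepsilon>0$,
$$
\mathbb P(\lambda_j>M-\varepsilon)\le\varepsilon^{d/2+\beta},\qquad \mathbb P(\lambda_j<-m+\varepsilon)\le\varepsilon^{d/2+\beta}.
$$
The $\xi_j\in(-\frac12,\frac12)^d$ are i.i.d. and independent of the $\lambda_j$.

**(A3)** The almost sure spectrum $\Sigma$ of $H$ meets $(B_-,B_+)$, but misses a nonempty subinterval $(B_-',B_+')$ of it.

Let $(a,b)$ be the component of $(B_-,B_+)\setminus\Sigma$ containing $(B'_-,B'_+)$. By (A3), $a>B_-$ or $b<B_+$. Let $\chi_x$ be the indicator of the unit cube centred at $x\in\mathbb Z^d$. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

**Theorem.** *Assume (A1)–(A3). There are $C,c>0$ and energies $E_-\in[B_-,a]$, $E_+\in[b,B_+]$, with $E_-<a$ if $a>B_-$ and $E_+>b$ if $b<B_+$, such that the following hold for $J=(E_-,E_+)$.*

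**(a)** *$\Sigma\cap J=(E_-,a]\cup[b,E_+)\neq\varnothing$.*

**(b)** *Almost surely the spectrum of $H$ in $J$ is pure point, hence dense pure point by (a). Every eigenfunction $\psi$ with eigenvalue in $J$ satisfies $\|\chi_x\psi\|\le C_\psi e^{-c|x|}$.*

**(c)** *For $q=1,2$ and all $x,y\in\mathbb Z^d$, with the supremum taken over Borel functions,*
$$
\mathbb E\sup_{|F|\le1}\|\chi_xF(H)1_J(H)\chi_y\|_1^q\le Ce^{-c|x-y|}.
$$

**(d)** *For every $r>0$, every interval $J'\subset J$ and every compactly supported $\psi\in L^2$,*
$$
\mathbb E\sup_{t\in\mathbb R}\big\||x|^re^{-itH}1_{J'}(H)\psi\big\|^2<\infty .
$$

This contains the main results of [BCZ], Theorems 2.10 and 2.11, and the localization conclusions of their Theorem 4.1. There, (c) is obtained for the squared Hilbert–Schmidt norm with the weaker bound $C_\zeta e^{-|x-y|^\zeta}$, $\zeta<1$, on compact subintervals of $J$. We do not need their assumption that $u$ is continuous almost everywhere.

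### Previous proofs

The only proof I know for this model is that of [BCZ], which follows the Schrödinger case [BCH]. It establishes a Wegner estimate by trace-ideal expansions, an initial-scale estimate, geometric resolvent inequalities and a generalized eigenfunction expansion. It then invokes the bootstrap multiscale analysis of Germinet and Klein [GK, K], which consists of four multiscale inductions. Later work on quasi-one-dimensional Dirac operators [BZ] uses the same machinery.

The other known route in the continuum is the fractional moment method of [AM], extended to Schrödinger operators in [AENSS]. The shortest version I know is [BNSS]. It obtains exponential dynamical bounds at the bottom of the spectrum for $d\le3$, and notes that other band edges and dimensions could be treated in principle. It uses a weak-$L^1$ theorem for dissipative operators, Hilbert–Schmidt Combes–Thomas bounds, geometric decoupling and multi-site resampling. To pass from resolvent bounds to localization it relies on [AENSS, §2].

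### What is new

None of those tools is needed here. Three arguments replace them.

1. We expand the resolvent around the operator from which the rare, nearly maximal couplings have been removed. This gives a contraction at once, with no boxes or resampling (§4, Step 1).
2. We average only scalar matrix elements. Poincaré's inequality recovers operator norms, with an error that the same contraction absorbs (§4, Step 2).
3. One pair of identities, (12), gives pure point spectrum, eigenfunction decay and dynamical localization (§5).

The remaining ideas are classical. Fractional moments, expansion around a gapped operator and suprema over depleted operators come from [AM, A, G]. The second half of Lemma 1 is the Combes–Thomas argument with the square-root rate of [BCH], as in [BCZ, Lemma B.1]. Lemma 3 combines the standard proof of Kolmogorov's inequality for Herglotz functions with spectral averaging [CH]. The proof of pure point spectrum adapts the Simon–Wolff argument [SW, H, CH].

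All of these are proved below. We quote only textbook facts: the spectral theorem, Poincaré's inequality, Rellich's theorem, the Fredholm alternative, Poisson's formula and Stieltjes inversion.

## 2. Reductions and proof of (a)

By Fubini's theorem, almost every $\xi$ has the property that $\operatorname{spec}H=\Sigma$ for almost every $\lambda$. Fix such a $\xi$. From now on $\mathbb E$ averages over $\lambda$, and $\mathbb E_j$ over $\lambda_j$ alone. No constant will depend on $\xi$.

Put $v_j=u_j^{1/2}$. These operators are uniformly bounded, and $v_j$ is supported in the $5^d$ unit cubes around $j$. In particular $U=\sum_ju_j$ is bounded.

A *configuration* is any $\lambda\in[-m,M]^{\mathbb Z^d}$, and $H_\lambda$ is the corresponding operator. We have
$$
\operatorname{spec}H_\lambda\subset\Sigma\quad\text{for every configuration }\lambda. \tag{1}
$$
Indeed, for $E\in\mathbb R$ and $\psi\in\mathcal D$, the inequality $\|(H_\lambda-E)\psi\|\ge\operatorname{dist}(E,\Sigma)\|\psi\|$ holds for almost every $\lambda$. Such $\lambda$ are dense in the product topology, and the left side is continuous in $\lambda$ by dominated convergence.

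The operator $-H$ satisfies the same hypotheses, with the two edges exchanged. At an edge with $a=B_-$ or $b=B_+$ there is nothing to prove. So **we assume $a>B_-$**, whence $a\in\Sigma$, and it suffices to treat an interval $I=(E_-,a]$ in place of $J$.

*Proof of (a).* Suppose $E\in(B_-,a)\setminus\Sigma$, and choose $E'\in(a,b)$. By (1), $E$ and $E'$ lie in the resolvent set of $H_{t\lambda}$ for all $t\in[0,1]$. Hence the projection $1_{(E,E')}(H_{t\lambda})$ is norm continuous in $t$. It vanishes at $t=0$, so it vanishes at $t=1$. As this holds for every $\lambda$, it contradicts $a\in\Sigma$. ∎

## 3. Three lemmas

Until the end of §4, constants $C$ depend only on the model. In particular they are independent of the parameters $\varepsilon$ and $k$ below.

**Lemma 1 (no nearly maximal couplings).** *There is $\kappa>0$ such that the following holds for all small $\varepsilon>0$. If a configuration has $\lambda_j\le M-\varepsilon$ for all $j$, and $\operatorname{Re}z\in(a-\kappa\varepsilon,a]$, then $z\notin\operatorname{spec}H$ and*
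$$
\|\chi_x(H-z)^{-1}\chi_y\|\le C\varepsilon^{-1}e^{-\kappa\sqrt\varepsilon\,|x-y|}.
$$

*Proof.* We first show that the gap widens. Let $a<E<(a+b)/2$, and put $G=(H-E)^{-1}$ and $K=U^{1/2}GU^{1/2}$.

For $0\le t\le\varepsilon$, the operator $H+tU$ comes from a configuration, so $H+tU-E$ is invertible by (1). By the resolvent identity, $1+tK$ has the inverse $1-tU^{1/2}(H+tU-E)^{-1}U^{1/2}$. Since $K$ is self-adjoint, it follows that $K\ge-1/\varepsilon$. Also $G\le(b-E)^{-1}$, so $K\le C$. Thus $\|K\|\le C/\varepsilon$.

Since $-mU\le V\le MU$, we can write $V=U^{1/2}DU^{1/2}$ with $\|D\|\le\max(m,M)$. Hence $\|VGV\|\le C/\varepsilon$. Because $a>B_-$, the resolvent $G_0=(H_0-E)^{-1}$ has norm at most $C$. The identity
$$
G=G_0-G_0VG_0+G_0VGVG_0
$$
now gives $\|G\|\le C/\varepsilon$. Letting $E\downarrow a$, we find $c_1>0$ such that $H$ has no spectrum in $(a-2c_1\varepsilon,b)$.

Next let $\kappa\le c_1$, and let $\phi$ be a bounded real Lipschitz function with $|\nabla\phi|\le\kappa\sqrt\varepsilon$. Then $e^\phi He^{-\phi}=H+iW$, where $W=S(\sigma\cdot\nabla\phi)S$ is self-adjoint. Choose $\kappa$, independently of $\varepsilon$, so small that $2\|W\|\le\sqrt{c_1\varepsilon(b-a)}$.

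Split $\psi\in\mathcal D$ into its spectral components $\psi_+$ above the gap and $\psi_-$ below it. If $c_1\varepsilon\le b-a$, then
$$
\begin{aligned}
\operatorname{Re}\langle\psi_+-\psi_-,(H+iW-z)\psi\rangle
&\ge(b-a)\|\psi_+\|^2+c_1\varepsilon\|\psi_-\|^2-2\|W\|\|\psi_+\|\|\psi_-\|\\
&\ge\tfrac12c_1\varepsilon\|\psi\|^2 .
\end{aligned}
$$
Therefore $\|e^\phi(H-z)^{-1}e^{-\phi}\|\le2/(c_1\varepsilon)$. Take $\phi=\kappa\sqrt\varepsilon\min(|\cdot-y|,|x-y|)$. ∎

For $k\in\mathbb N$, divide the unit cube at $x$ into $k^d$ equal subcubes. Let $P_x$ be the orthogonal projection onto the functions that are constant on each subcube and vanish outside the cube. Its rank is $nk^d$. Write $x'\sim x$ if $|x'-x|_\infty\le1$.

**Lemma 2 (finite-rank approximation).** *For every configuration, every $\psi\in\mathcal D$, and every $z$ with $\operatorname{Re}z\in(B_-,B_+)$ and $|\operatorname{Im}z|\le1$,*
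$$
\|(\chi_x-P_x)\psi\|\le\frac Ck\sum_{x'\sim x}\big(\|\chi_{x'}\psi\|+\|\chi_{x'}(H-z)\psi\|\big). \tag{2}
$$
*Every orthonormal family $(\psi_\alpha)$ of eigenfunctions with eigenvalues in $(B_-,B_+)$ satisfies*
$$
\sum_\alpha\|\chi_x\psi_\alpha\|^2\le C,\qquad\sum_\alpha\|(\chi_x-P_x)\psi_\alpha\|^2\le Ck^{-2}. \tag{3}
$$

*Proof.* Poincaré's inequality on the subcubes bounds the left side of (2) by $Ck^{-1}\|\chi_x\nabla\psi\|$. Ellipticity gives $\|\nabla f\|\le C(\|(H-z)f\|+\|f\|)$ for $f\in\mathcal D$. Apply this to $f=\theta\psi$, where $\theta$ is a smooth cutoff equal to $1$ on the cube at $x$ and supported in the cubes $x'\sim x$. Since $[H,\theta]=-iS(\sigma\cdot\nabla\theta)S$, we obtain (2).

For (3) we may assume that the family is finite, so that $N=\sup_x\sum_\alpha\|\chi_x\psi_\alpha\|^2<\infty$. By (2), the second sum in (3) is at most $Ck^{-2}N$. Bessel's inequality then gives $N\le nk^d+Ck^{-2}N$. One large value of $k$ yields $N\le C$, and both bounds follow. ∎

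**Lemma 3 (averaging one coupling).** *Let $A$ be self-adjoint, let $v$ be bounded and self-adjoint, and put $A_t=A+tv^2$ and $d\rho(t)=dt/(\pi(1+t^2))$. For $\operatorname{Im}z>0$, all vectors $f,g$ and all Borel sets $\Delta\subset\mathbb R$,*
$$
\int|\langle f,v(A_t-z)^{-1}vg\rangle|^{1/2}\,d\rho(t)\le6\|f\|^{1/2}\|g\|^{1/2}, \tag{4}
$$
$$
\int\|1_\Delta(A_t)vf\|^2\,d\rho(t)\le|\Delta|\,\|f\|^2. \tag{5}
$$

*Proof.* For $\operatorname{Im}t\le0$, the operator $A_t-z$ has imaginary part at most $-\operatorname{Im}z$, so it has an inverse of norm at most $1/\operatorname{Im}z$. We may assume $vf\ne0$. Put $\psi_t=(A_t-z)^{-1}vf$ and $\varphi(t)=\langle vf,\psi_t\rangle$, with the inner product linear in its second argument. Then $\varphi$ is bounded and analytic on the closed lower half-plane, and
$$
\operatorname{Im}\varphi(t)=\operatorname{Im}z\,\|\psi_t\|^2+|\operatorname{Im}t|\,\|v\psi_t\|^2>0.
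$$
At $t=-i$ this gives $\|v\psi_{-i}\|^2\le|\varphi(-i)|\le\|f\|\|v\psi_{-i}\|$. Hence $|\varphi(-i)|\le\|f\|^2$.

The measure $\rho$ is the Poisson measure of the point $-i$. The bounded analytic function $(-i\varphi)^{1/2}$ has argument in $(-\pi/4,\pi/4)$, so
$$
\int|\varphi|^{1/2}d\rho\le\sqrt2\int\operatorname{Re}(-i\varphi)^{1/2}d\rho=\sqrt2\operatorname{Re}\,(-i\varphi(-i))^{1/2}\le\sqrt2\,\|f\|.
$$
For unit vectors $f,g$, polarization gives (4) with constant $4\sqrt2<6$. The general case follows by homogeneity.

The left side of (5) defines a finite measure in $\Delta$. Its Stieltjes transform at $z$ is $\int\varphi\,d\rho=\varphi(-i)$, which has modulus at most $\|f\|^2$ for every $z$. Stieltjes inversion gives (5). ∎

Put $t_j=\lambda_j+m\in[0,m+M]$. The law of $t_j$ is at most $C\rho$, so (4) and (5) hold for $\mathbb E_j$ up to a constant factor.

## 4. Decay of fractional moments

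For $X\subset\mathbb Z^d$ let
$$
H^X=H-\sum_{j\in X}t_ju_j,\qquad G^X(z)=(H^X-z)^{-1}.
$$
Thus $H^X$ comes from the configuration in which the couplings in $X$ are reset to $-m$. Fix
$$
s=\frac{\beta}{2(d+2\beta+1)}\in(0,\tfrac14),\qquad\text{so that}\qquad\Big(\frac d2+\beta\Big)(1-2s)-s-\frac d2=\frac\beta2. \tag{6}
$$

**Proposition 4.** *There are $\varepsilon,\mu>0$ such that, with $I=(a-\kappa\varepsilon,a]$,*
$$
\mathbb E\|\chi_xG^X(z)\chi_y\|^s\le Ce^{-\mu|x-y|}
$$
*for all $x,y$, all non-random $X$, and all $z$ with $\operatorname{Re}z\in I$ and $0<\operatorname{Im}z\le1$.*

The idea is that the resolvent in Lemma 1 decays on the length scale $\varepsilon^{-1/2}$. A ball of that radius contains on average only $O(\varepsilon^\beta)$ couplings that violate the hypothesis of that lemma.

*Proof.* Put $\mu=s\kappa\sqrt\varepsilon/2$. Take $\varepsilon$ small enough that Lemma 1 applies, $\varepsilon<m+M$, $\mu\le1$ and $\overline I\subset(B_-,B_+)$. For $L>0$ let $w(x)=e^{\mu\min(|x|,L)}$, so that $w(x+x')\le e^{\mu|x'|}w(x)$. Fix $z$ and set
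$$
\tau=\sup_{X,x,y}\ w(x-y)\,\mathbb E\|\chi_xG^X\chi_y\|^s .
$$
This is finite, because $w$ is bounded and $\operatorname{Im}z>0$. We must bound it independently of $L$ and $z$. We use $|\sum a_l|^s\le\sum|a_l|^s$ throughout.

**Step 1: matrix elements.** Fix $X$ and unit vectors $f=\chi_xf$ and $g=\chi_yg$. Let
$$
\mathcal B=\{j\notin X:\lambda_j>M-\varepsilon\}.
$$
The resolvent identity gives
$$
G^X=G^{X\cup\mathcal B}-\sum_{j\in\mathcal B}t_jG^{X\cup\mathcal B}v_j\,v_jG^X,
\qquad
v_jG^X=(1-t_jv_jG^Xv_j)\,v_jG^{X\cup\{j\}}\quad(j\notin X),
$$
where the sum converges strongly. Hence
$$
\langle f,G^Xg\rangle=\langle f,G^{X\cup\mathcal B}g\rangle-\sum_{j\notin X}1_{\{\lambda_j>M-\varepsilon\}}\,Z_j, \tag{7}
$$
where
$$
Z_j=t_j\langle f_j,(1-t_jv_jG^Xv_j)g_j\rangle,\qquad f_j=v_j\big(G^{X\cup\mathcal B\cup\{j\}}\big)^*f,\qquad g_j=v_jG^{X\cup\{j\}}g .
$$

*Neither $f_j$ nor $g_j$ depends on $\lambda_j$.* So (4), with $A=H^{X\cup\{j\}}$, gives $\mathbb E_j|Z_j|^{1/2}\le C\|f_j\|^{1/2}\|g_j\|^{1/2}$. By Hölder's inequality and (A2),
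$$
\mathbb E_j\big[1_{\{\lambda_j>M-\varepsilon\}}|Z_j|^s\big]\le C\varepsilon^{(d/2+\beta)(1-2s)}\|f_j\|^s\|g_j\|^s .
$$

Lemma 1 applies, for every $\lambda$, to both $G^{X\cup\mathcal B}$ and $G^{X\cup\mathcal B\cup\{j\}}$. It gives
$$
|\langle f,G^{X\cup\mathcal B}g\rangle|^s\le C\varepsilon^{-s}e^{-2\mu|x-y|},\qquad\|f_j\|^s\le C\varepsilon^{-s}e^{-2\mu|x-j|}.
$$
The definition of $\tau$ gives $w(x-y)\,\mathbb E\|g_j\|^s\le Ce^{\mu|x-j|}\tau$. Finally, $\sum_je^{-\mu|x-j|}\le C\varepsilon^{-d/2}$. Inserting these bounds in (7) and using (6), we obtain
$$
w(x-y)\,\mathbb E|\langle f,G^Xg\rangle|^s\le C\varepsilon^{-s}+C\varepsilon^{\beta/2}\tau . \tag{8}
$$

**Step 2: operator norms.** Write $G=G^X$ and
$$
\chi_xG\chi_y=P_xGP_y+(\chi_x-P_x)G\chi_y+P_xG(\chi_y-P_y).
$$
In fixed orthonormal bases of the ranges of $P_x$ and $P_y$, the first term has $(nk^d)^2$ matrix elements, each controlled by (8).

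Apply (2) to vectors in the range of $G\chi_y$ and, with $\bar z$ in place of $z$, to vectors in the range of $G^*\chi_x$. This bounds the norms of the other two terms by
$$
\frac Ck\Big(1_{\{x\sim y\}}+\sum_{x'\sim x}\|\chi_{x'}G\chi_y\|+\sum_{y'\sim y}\|\chi_xG\chi_{y'}\|\Big).
$$
Take $s$-th powers and expectations, multiply by $w(x-y)$, and take the supremum:
$$
\tau\le Ck^{2d}\big(\varepsilon^{-s}+\varepsilon^{\beta/2}\tau\big)+Ck^{-s}(1+\tau).
$$
First choose $k$ with $Ck^{-s}\le\frac14$. Then choose $\varepsilon$ with $Ck^{2d}\varepsilon^{\beta/2}\le\frac14$. Since $\tau<\infty$, this bounds $\tau$ independently of $L$ and $z$. Let $L\to\infty$. ∎

## 5. Localization

Fix $\varepsilon,\mu,I$ as above and put $E_-=a-\kappa\varepsilon$. Constants may now depend on these choices, and $k$ is again a free parameter. Write $H^j=H^{\{j\}}$ and $G^j=G^{\{j\}}$, so that $H=H^j+t_jv_j^2$.

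### Exceptional energies

For $E\in I$, put $Y_j(E)=\infty$ if $E$ is an eigenvalue of $H^j$. Otherwise put
$$
Y_j(E)=\liminf_{l\to\infty}\ \sum_xe^{\mu|x-j|}\,\|\chi_xG^j(E+i/l)v_j\|,\qquad l\in\mathbb N.
$$
This function does not depend on $\lambda_j$. It is jointly measurable in $(\lambda,\xi,E)$, because the resolvents are strongly continuous in these variables and $1_{\{E\}}(H^j)$ is the strong limit of $(-i/l)G^j(E+i/l)$.

The operator $H^j$ has only countably many eigenvalues. So Fatou's lemma and Proposition 4 give
$$
\mathbb E\int_IY_j(E)^s\,dE\le C\sum_xe^{-(1-s)\mu|x-j|}\le C .
$$
For $1\le T\le\infty$ let $\Delta_{j,T}=\{E\in I:Y_j(E)\ge T\}$. This set does not depend on $\lambda_j$, so (5) and Markov's inequality give, for every non-random $f$,
$$
\mathbb E\|1_{\Delta_{j,T}}(H)v_jf\|^2\le C\|f\|^2\,\mathbb E|\Delta_{j,T}|\le CT^{-s}\|f\|^2. \tag{9}
$$
Take $T=\infty$ and let $f$ run through a countable dense set. Then almost surely
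$$
1_{\Delta_{j,\infty}}(H)\,v_j=0\quad\text{for all }j. \tag{10}
$$
We work on this event from now on.

### The other energies

Suppose $Y_j(E)<\infty$. Along a subsequence realizing the lower limit, the operators $G^j(E+i/l)v_j$ are uniformly bounded. Let $\Gamma$ be a weak limit point of that subsequence. Then
$$
\|\chi_x\Gamma\|\le Y_j(E)e^{-\mu|x-j|}. \tag{11}
$$
The graph of $H^j$ is weakly closed, so $\Gamma$ maps into $\mathcal D$ and
$$
(H^j-E)\Gamma=v_j,\qquad(H-E)\Gamma=v_j(1+t_jv_j\Gamma). \tag{12}
$$
In particular $\Gamma$ is bounded from $L^2$ to $W^{1,2}$, so $v_j\Gamma$ is compact by Rellich's theorem.

If $H\psi=E\psi$, the first identity in (12) gives $(H^j-E)(\psi+t_j\Gamma v_j\psi)=0$. Since $E$ is not an eigenvalue of $H^j$, we get $\psi=-t_j\Gamma v_j\psi$. By (11),
$$
\|\chi_x\psi\|\le C\,Y_j(E)\,e^{-\mu|x-j|}\,\|v_j\psi\|. \tag{13}
$$

### Proof of (b)

*Decay of eigenfunctions.* Let $H\psi=E\psi$ with $E\in I$ and $\psi\ne0$. Since $E\notin\operatorname{spec}H_0$, we have $v_j\psi\ne0$ for some $j$. The adjoint of (10) then forces $Y_j(E)<\infty$, and (13) gives exponential decay.

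*Pure point spectrum.* Fix $j$ and $f$, and let $\nu$ be the spectral measure of $H$ for the vector $v_jf$. Suppose that $E\in I\setminus\Delta_{j,\infty}$ is not an eigenvalue of $H$.

If $(1+t_jv_j\Gamma)g=0$, then (12) gives $\Gamma g=0$, and so $g=0$. By the Fredholm alternative, $1+t_jv_j\Gamma$ is onto. By (12) again, $v_jf\in\operatorname{Ran}(H-E)$. Hence there is an integer $N$ such that
$$
\nu([E-r,E+r])\le Nr^2\quad\text{for all }r>0 .
$$
For fixed $N$, the points of $I$ with this property form a $\nu$-null set. To see this, cut $I$ into $l$ equal intervals. Those containing such a point have total mass at most $N|I|^2/l$, which tends to $0$.

Also $\nu(\Delta_{j,\infty})=0$ by (10). So the restriction of $\nu$ to $I$ is carried by the eigenvalues of $H$.

Let $\Pi$ be the spectral projection of $H$ for the set of non-eigenvalues in $I$. We have shown that $\Pi v_j=0$, and so $v_j\Pi=0$, for all $j$. Thus $H=H_0$ on $\operatorname{Ran}\Pi$. If $\Pi\ne0$, its range contains a Weyl sequence for $H$ at some energy in $\overline I$. This is also a Weyl sequence for $H_0$, contradicting (A1). Hence $\Pi=0$. ∎

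### Proof of (c)

By (b), $\operatorname{Ran}1_I(H)$ has an orthonormal basis of eigenfunctions $\psi_\alpha$, with eigenvalues $E_\alpha$. By the eigenfunction expansion and (3),
$$
\mathcal Q(x,y):=\sup_{|F|\le1}\|\chi_xF(H)1_I(H)\chi_y\|_1\le\sum_\alpha\|\chi_x\psi_\alpha\|\|\chi_y\psi_\alpha\|\le C. \tag{14}
$$
It therefore suffices to treat $q=1$. Since the sum converges, the supremum can be restricted to step functions with rational data, so $\mathcal Q(x,y)$ is measurable.

The eigenvalue equation reads $\psi_\alpha=-G^{\mathbb Z^d}(E_\alpha)\sum_jt_ju_j\psi_\alpha$. Lemma 1 gives
$$
\|\chi_x\psi_\alpha\|\le C\sum_je^{-\mu|x-j|}\|v_j\psi_\alpha\|. \tag{15}
$$

Fix $j$ and $1\le T<\infty$. For $E_\alpha\notin\Delta_{j,T}$ use (13), and for $E_\alpha\in\Delta_{j,T}$ use the Cauchy–Schwarz inequality. Together with (3), this gives
$$
\sum_\alpha\|v_j\psi_\alpha\|\|\chi_y\psi_\alpha\|\le CTe^{-\mu|y-j|}+C\|v_j1_{\Delta_{j,T}}(H)\|_2 . \tag{16}
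$$

To bound the last term, let $x'$ run over the $5^d$ cubes supporting $v_j$. Let $P$ be the orthogonal projection onto the span of the ranges of the operators $v_jP_{x'}$. It does not depend on $\lambda$, its rank is at most $Ck^d$, and
$$
(1-P)v_j=\sum_{x'}(1-P)v_j(\chi_{x'}-P_{x'}).
$$
So (3) gives $\|(1-P)v_j1_I(H)\|_2^2\le Ck^{-2}$. Summing (9) over an orthonormal basis of $\operatorname{Ran}P$ gives $\mathbb E\|Pv_j1_{\Delta_{j,T}}(H)\|_2^2\le Ck^dT^{-s}$. With $k=\lceil T^{s/(d+2)}\rceil$ we conclude that
$$
\mathbb E\|v_j1_{\Delta_{j,T}}(H)\|_2\le C\big(k^dT^{-s}+k^{-2}\big)^{1/2}\le CT^{-s/(d+2)}.
$$

Now take $T=e^{\mu|y-j|/2}$. The right side of (16) then has expectation at most $Ce^{-c|y-j|}$, where $c=s\mu/(2d+4)<\mu/2$. By (14) and (15),
$$
\mathbb E\,\mathcal Q(x,y)\le C\sum_je^{-\mu|x-j|}e^{-c|y-j|}\le Ce^{-c|x-y|}.\qquad∎
$$

### Proof of (d)

Apply (c) with $q=2$ to the functions $F(E)=e^{-itE}1_{J'}(E)$. Let $y$ run over the finitely many cubes that meet $\operatorname{supp}\psi$. The expectation in (d) is at most
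$$
C_{\psi,r}\sum_y\sum_{x\in\mathbb Z^d}(1+|x|)^{2r}e^{-c|x-y|}<\infty .
$$
All bounds are uniform in $\xi$, so integrating over $\xi$ completes the proof of the Theorem. ∎
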